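\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill $\Box$\bigskip}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A Short Proof of the Entropy Bound for\\ Nearest Neighbor Search in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panigrahy showed that an approximate nearest neighbor can be found with near linear space by hashing $\tilde O(n^\rho)$ random points around the query. Here $\rho=M/\log(1/g)$, where $M$ is the entropy of the hash value of such a point and $g$ bounds the collision probability of distant points. We give a short proof by symmetry. The neighbor behaves like one more random point, it is missed only when it is alone in its bucket, and each point that is alone contributes a fixed amount of entropy. This removes both the guessing lemma of the original proof and its selection of a good hash function, and it saves a factor of $\log n$ in the success probability. We also show that the original count of distant points tacitly requires high dimension. It is false on the line, and two small changes to the algorithm restore it in every dimension.
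\end{abstract}

\section{Introduction}

We consider approximate nearest neighbor search in Euclidean space. A set of $n$ points of $\mathbb R^d$ is to be stored so that, for a query whose nearest neighbor lies at distance $r$, some point within distance $cr$ can be reported quickly. The locality sensitive hashing of Indyk and Motwani \cite{IM98}, and its Euclidean version \cite{DIIM04}, achieve sublinear query time with polynomially many hash tables. Panigrahy \cite{P06} showed that polylogarithmically many tables are enough if the search opens the buckets of random points, or \emph{probes}, around the query. His main theorem bounds the number of probes in terms of an entropy, for a general hash family.

The idea led to multi-probe hashing \cite{LJWCL07} and to better Euclidean tradeoffs by Kapralov \cite{K15}, Christiani \cite{C17}, and Andoni, Laarhoven, Razenshteyn and Waingarten \cite{ALRW17}. The last of these reach the query exponent $(2c^2-1)/c^4$ with space $n^{1+o(1)}$. These results concern other data structures. The entropy theorem is restated in \cite{C17}, and its Euclidean case in \cite{BGS12}, but the only proof of it that we know of is the original one.

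That proof finds the neighbor in three steps. First, a guessing lemma shows that $O(2^I)$ samples from a distribution of entropy $I$ contain a further independent sample with probability $\Omega(1/I)$. The lemma separates heavy outcomes from light ones, estimates the chance of missing a heavy outcome, argues by contradiction, and treats small $I$ as a special case. Second, subadditivity bounds the average entropy of a concatenated hash function. Third, Markov's inequality selects a hash function whose entropy is at most $1+1/\log n$ times this bound.

Our proof keeps only the second step. We put the neighbor among the probes and apply subadditivity to a point drawn from this finite list. The resulting inequality already bounds the probability of failure. No outcomes are classified, no hash function is selected, and the chance of missing a particular bucket is never computed.

The ingredients are familiar in statistics. Good \cite{G53} related the probability of an unseen outcome, the \emph{missing mass}, to the fraction of singletons in a sample. It is also standard that the entropy of a sample is on average at most that of its source (see \cite{AK01}). The closest earlier result is due to Berend, Kontorovich and Zagdanski \cite{BKZ17}: the expected missing mass of $s$ samples is at most the entropy, in nats, divided by $1+\frac12+\dots+\frac1s$. For a fixed hash function this is slightly sharper than the missing mass bound implicit in our proof, so we do not claim that bound as new. One could substitute their theorem for the guessing lemma, but this still leaves an estimate of the sum $\sum_i w_i(1-w_i)^s$ over the bucket probabilities $w_i$ to be proved in addition to subadditivity. The argument below needs no such estimate.

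\section{Results}\label{secresults}

We keep the notation of \cite{P06}. Logarithms written $\log$ have base $2$.

\begin{itemize}
\item $B(q,r)$: the sphere of points at distance exactly $r$ from $q$. A random point of a sphere is always uniform.
\item $I(X)$, $I(X|Y)$: the Shannon entropy of a discrete random variable $X$, and its conditional entropy given $Y$.
\item Far point: a database point at distance more than $cr$ from the query $q$, where $c>1$.
\end{itemize}

Let $h$ be a random hash function from $\mathbb R^d$ to a countable set. As in \cite{P06}, $h$ includes a random rotation and shift. Formally, the distribution of the partition of $\mathbb R^d$ defined by $h$ is invariant under rigid motions (see also Remark \ref{remshift}). The family has two parameters, $M$ and $g\in(0,1)$:
\begin{align*}
I(h(v)\,|\,h)&\le M &&\text{for a random $v\in B(q,r)$, independent of $h$},\\
\Pr[h(x)=h(y)]&\le g &&\text{whenever } \|x-y\|\ge cr.
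\end{align*}
Asymptotic notation treats $c$, $M$ and $g$ as constants, and a tilde hides powers of $\log n$. Put
\[
\rho=\frac{M}{\log(1/g)},\qquad
k=\Big\lceil\frac{\log n}{\log(1/g)}\Big\rceil,\qquad
s=\lfloor 2^{kM+1}\rfloor .
\]
Then $g^k\le 1/n$ and $s\le 2^{M+1}n^\rho$.

\medskip
{\bf Construction of hash table:} Draw independent copies $h_1,\dots,h_k$ of $h$, and let $H=(h_1,\dots,h_k)$. Place each database point $t$ in the bucket $H(t)$. Only nonempty buckets are kept, so the table has $n$ entries.

\medskip
{\bf Search Algorithm:} Draw independent random probes $v_1,\dots,v_s$ from $B(q,r)$ and read the buckets $H(v_1),\dots,H(v_s)$. Report any point found within distance $cr$ of $q$.

\begin{theorem}[Panigrahy]\label{main}
Let $p$ be a point at distance $r$ from $q$.
\begin{enumerate}
\item[(a)] The search opens the bucket $H(p)$ with probability at least $1/(kM+1)=\Omega(1/\log n)$. So if $p$ is in the database, a point within distance $cr$ is found with at least this probability.
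\item[(b)] If $d\ge 8c^2\ln n$, the expected number of far points read, counted with repetitions, is at most $2s$. With probability at least $1/2$, at most $4s=O(n^\rho)$ are read.
\end{enumerate}
\end{theorem}

The statement in \cite{P06} has no condition on $d$. Its proof takes $g^k$ as a bound on the probability that a probe collides with a far point. If that bound is granted, our proof needs no condition either. However, a point far from $q$ need not be far from the probe, and without some condition the $\tilde O(n^\rho)$ bound on far points is false (Appendix \ref{appcounter}). No case is lost for the search problem. For the Euclidean hash functions of \cite{P06} the condition is met by appending zero coordinates. For an arbitrary family, a slightly changed algorithm gives both conclusions of \cite{P06} in every dimension (Appendix \ref{applow}).

Section \ref{secprelim} records two standard facts. Section \ref{secgeneral} proves Theorem \ref{main}, and then derives its counterpart with fast queries and the Euclidean exponent. Section \ref{secimpl} explains how to amplify the success probability. The proof of Theorem \ref{main} uses nothing from the appendix.

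\section{Preliminaries}\label{secprelim}

Part (a) uses only two basic properties of entropy \cite[Chapter 2]{CT06}.

\begin{fact}\label{factent}
Entropy is subadditive, and conditioning does not increase it:
\[
I(X_1,\dots,X_k\,|\,Y)\le\sum_i I(X_i\,|\,Y),\qquad I(X\,|\,Y,Z)\le I(X\,|\,Y).
\]
\end{fact}

The step missing from the original proof of part (b) is the usual bound on a spherical cap \cite{B97}. We include its proof.

\begin{fact}\label{factcap}
If $\|t-q\|\ge cr$ and $v$ is a random point of $B(q,r)$, then
\[
\Pr[\,\|v-t\|<cr\,]\le e^{-d/(8c^2)}.
\]
\end{fact}
\begin{proof}
Take $q=0$, $r=1$ and $t=\ell u$, with $\|u\|=1$ and $\ell\ge c$. Let $\eps=1/(2c)$. If $v\cdot u\le\eps$, then $\|v-t\|^2\ge \ell^2-\ell/c+1\ge c^2$. The remaining cap $\{v\cdot u>\eps\}$ and the origin both lie in the ball of radius $\sqrt{1-\eps^2}$ about $\eps u$. So the cone joining them fills at most a fraction $(1-\eps^2)^{d/2}\le e^{-d/(8c^2)}$ of the unit ball. This fraction is the probability of the cap.
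\end{proof}

\section{Searching an arbitrary set of points}\label{secgeneral}

\subsection{Proof of Main theorems}

\begin{proof} {\bf [of Theorem \ref{main}]}
(a) Let $\mu$ be the probability that no probe lands in the bucket $H(p)$. By invariance, $\mu$ is the same for all $p\in B(q,r)$. We may therefore replace $p$ by one more independent random point $v_0$ of this sphere. Call a member of the list $V=(v_0,\dots,v_s)$ \emph{alone} if no other member shares its bucket. By symmetry, each member is alone with probability $\mu$.

Let $J$ be an independent uniform index in $\{0,\dots,s\}$. Given $H$ and $V$, each member that is alone gives a value of $H(v_J)$ of probability $\frac1{s+1}$, which contributes $\frac{\log(s+1)}{s+1}$ to the entropy of $H(v_J)$. On average $(s+1)\mu$ members are alone. Hence, by Fact \ref{factent},
\begin{equation}\label{key}
\mu\log(s+1)\;\le\; I\big(H(v_J)\,|\,H,V\big)\;\le\;\sum_{i=1}^k I\big(h_i(v_J)\,|\,h_i\big)\;\le\; kM .
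\end{equation}
The last step holds because $v_J$ is uniform on $B(q,r)$ and independent of $h_i$. As $\log(s+1)\ge kM+1$, we get $1-\mu\ge 1/(kM+1)$.

(b) Fix a far point $t$ and a probe $v_j$. If $\|v_j-t\|\ge cr$, they share a bucket with probability at most $g^k$. By Fact \ref{factcap},
\begin{equation}\label{far}
\Pr[H(v_j)=H(t)]\le g^k+e^{-d/(8c^2)},
\end{equation}
which is at most $2/n$. Sum over the at most $ns$ pairs $(t,j)$ and apply Markov's inequality.
\end{proof}

The second theorem of \cite{P06} moves the random points from the query to the database, and it follows from the same two inequalities. Suppose $\rho<1$, and now take
\[
k=\Big\lceil\frac{\log n}{\log(1/g)-M}\Big\rceil,\qquad s=\lfloor 2^{kM+1}\rfloor .
\]
Store each database point $t$ in the buckets of $s$ independent random points of $B(t,r)$, and let the search read only the bucket $H(q)$. The table has at most $ns\le 2^{M+1}n^{1/(1-\rho)}$ entries.

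Since $q\in B(p,r)$, inequality (\ref{key}) applies with $p$ and $q$ exchanged. Likewise (\ref{far}) applies with $t$ and $q$ exchanged. As $(2^Mg)^k\le 1/n$, the expected number of far points read is at most
\[
ns\big(g^k+e^{-d/(8c^2)}\big)\le 2+ns\,e^{-d/(8c^2)}.
\]
This gives the following.

\begin{theorem}\label{main2}
Let $\rho<1$. With a table of $O(n^{1/(1-\rho)})$ entries, the bucket $H(q)$ contains a given database point at distance $r$ from $q$ with probability $\Omega((1-\rho)/\log n)$. If $d\ge 8c^2\ln(ns)$, it contains at most $3$ far points in expectation.
\end{theorem}

\begin{remark}\label{remshift}
A shift cannot be uniform on all of $\mathbb R^d$, but a large shift suffices for Theorem \ref{main}. Suppose $h$ is not invariant, but satisfies the bound $g$, and the bound $M$ around every center. Use $x\mapsto h(Ux+b)$, with $U$ a uniform orthogonal matrix and $b$ uniform in a ball of radius $R$. For $q$ in a bounded region, the total variation distance between $(U,Uq+b)$ and $(U,b)$ tends to $0$ as $R\to\infty$. Up to an arbitrarily small error in probability, we may thus analyze $x\mapsto h(U(x-q)+b)$. This family satisfies the same two bounds and is invariant under the rigid motions fixing $q$, which is all that (a) uses. Part (b) does not use invariance.
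\end{remark}

\subsection{Hash functions for Euclidean Space}

Scale so that $r=1/c$. Following \cite{DIIM04,P06}, let
\[
h(x)=\lfloor (a\cdot x+\beta)/D\rfloor ,
\]
where $a$ is a standard Gaussian vector and $\beta$ is uniform in $[0,D)$. The resulting partition is invariant under rigid motions. Let $\Phi(x)$ be the probability that a standard Gaussian exceeds $x$, and let $\psi(x)$ be the entropy of a bit with mean $\Phi(x)$. The function $\psi$ is even. The constant $\alpha=\int_0^\infty\psi(x)\,dx$ has the numerical value $\alpha\approx1.303$ \cite{P06}.

In \cite{P06} the entropy of this family is estimated asymptotically for large $c$. Subadditivity gives a bound with no error term.

\begin{lemma}\label{euclid}
In every dimension we may take $M=2\alpha/(cD)$ and
\[
g=1-2\Phi(D)-\frac1D\sqrt{\frac2\pi}\,\big(1-e^{-D^2/2}\big).
\]
\end{lemma}
\begin{proof}
Let $v$ be a random point of $B(q,1/c)$, and let $\theta$ be the fractional part of $(a\cdot q+\beta)/D$. Then $\theta$ is uniform in $[0,1)$ and independent of the standard Gaussian $Z=c\,a\cdot(v-q)$. The integer $Y=h(v)-h(q)=\lfloor\theta+Z/(cD)\rfloor$ is determined by the events $\{Y\ge j\}$, $j\in\mathbb Z$. Given $\theta$, these have probabilities $\Phi(cD(j-\theta))$. Fact \ref{factent}, which extends to countably many events by truncation, gives
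\[
I(h(v)\,|\,h)\le I(Y\,|\,\theta)\le\sum_{j\in\mathbb Z}\int_0^1\psi(cD(j-\theta))\,d\theta=\frac{2\alpha}{cD}.
\]
Two points at distance $\ell\ge1$ collide with probability $\E\max(0,1-\ell|Z|/D)$, as in \cite{DIIM04}. This is largest at $\ell=1$, where it equals the stated $g$.
\end{proof}

Neither parameter depends on $d$, so we may append zero coordinates until Theorem \ref{main}(b) applies. For $D=3$ we have $g<0.735$ and $D\log(1/g)>1.33$. This recovers the exponent $2.06/c$ of \cite{P06}.

\begin{corollary}
For Euclidean data of any dimension and any $c>1$, both conclusions of Theorem \ref{main} hold with $\rho=2\alpha/(cD\log(1/g))$. For $D=3$ this is less than $2/c$.
\end{corollary}

\section{Implementation Discussion}\label{secimpl}

A data structure needs the search to be successful and fast in the same run. Stop at the first point within distance $cr$, and abandon the table once more than $4s(kM+1)$ far points have been read. By Theorem \ref{main}(b), this happens with probability at most $1/(2(kM+1))$. By (a), the truncated search still succeeds with probability at least $1/(2(kM+1))$. Thus $O(\log n)$ independent tables give constant success probability, and $O(\log^2 n)$ give high probability. The tables hold $\tilde O(n)$ entries, and a query makes $\tilde O(n^\rho)$ hash evaluations and distance computations.

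Theorem \ref{main}, like the original, takes the distance to the neighbor to be exactly $r$. For the Euclidean family an upper bound on it suffices, by lifting the query into one more dimension (compare \cite{AO10}). Give the database a last coordinate $0$, and search from $q_j=(q,j\eps r)$ for $0\le j\le 1/\eps$. A database point within $cr$ of some $q_j$ is within $cr$ of $q$. If $\|p-q\|\le r$, then for some $j$ the point $p$ is within $\eps r$ of a point $p'\in B(q_j,r)$, and so $\Pr[H(p)\ne H(p')]\le k\eps r/D$. Choose $\eps=\Theta(1/\log^2n)$ to make this at most $1/(4(kM+1))$, and apply Theorem \ref{main} to $q_j$ and $p'$. Each table then succeeds with probability at least $1/(4(kM+1))$, and the cost grows by a polylogarithmic factor.

\section{Appendix}

\subsection{A counterexample on the line}\label{appcounter}

We show that, for every $c>1$, the unchanged search can read too many far points in low dimension, even when $M$ and $g$ are constants.

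Take $d=1$, $r=1$ and $q=0$. Fix an odd integer $m$ with $\log m\ge 20c$, and let $n=m^k$ with $k\to\infty$. The database consists of $p=1$ and the far points $\pm(c+j/n)$ for $1\le j\le (n-1)/2$.

To draw $h$, cut the line into \emph{blocks} of length $c$ with a uniform shift, and give each block an independent uniform color out of $m$. Independently, cut the line into \emph{pieces} of length $1/n$ with a uniform shift. Repaint each piece, independently with probability $1/2$, in a fresh uniform color. Let $h(x)$ be the final color of $x$. The family is invariant, apart from the immaterial convention at endpoints. Points at distance at least $c$ have independent uniform colors, so we may take $g=1/m$. The sphere has two points, so we may take $M=1$. The table then uses $k$ hash functions, and $n^\rho=2^k$.

Suppose the first probe is $1$; the other case is symmetric. Call $h_i$ \emph{good} if $[1,c+\frac12]$ lies in one block and the piece containing $1$ is not repainted. These events are independent and have probability $1/(4c)$. So with probability $1-o(1)$ at least $k/(5c)$ of the $h_i$ are good.

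Condition on such an outcome of the shifts, the block colors and the repainting of the pieces containing $1$. The positive far points lie in distinct pieces, none of which contains $1$, so their colors are now independent. Each agrees with the probe under $h_i$ with probability at least $1/(2m)$, and at least $1/2$ if $h_i$ is good. The number of them in the probe's bucket is therefore a sum of independent indicators with mean at least
\[
\frac{n-1}{2}\,(2m)^{-k}\,m^{k/(5c)}\;\ge\;\frac13\,2^{-k}\,2^{4k}\;=\;\frac13\,n^{3\rho}.
\]
By Chebyshev's inequality, with probability $1-o(1)$ the first bucket alone holds at least $n^{3\rho}/6$ far points.

\subsection{An algorithm for every dimension}\label{applow}

Keep $k$ and $s$ as in Section \ref{secresults}, and make two changes.

\begin{itemize}
\item A probe is now a tuple $(x_1,\dots,x_k)$ of independent random points of $B(q,r)$. It opens the bucket $(h_1(x_1),\dots,h_k(x_k))$.
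\item Each bucket keeps only a maximal subset of its points whose pairwise distances exceed $(c-1)r$.
\end{itemize}

\begin{theorem}
In every dimension, if a database point $p$ is at distance $r$ from $q$, the changed search finds a point within distance $cr$ with probability at least $1/(kM+1)$. It reads $\tilde O(n^\rho)$ far points in expectation, and hence with constant probability.
\end{theorem}
\begin{proof}
The $h_i$ are independent, so invariance applies to each coordinate separately. The tuple $(p,\dots,p)$ may thus be replaced by one more random probe, and (\ref{key}) holds as before. By maximality, the bucket $H(p)$ retains a point within $(c-1)r$ of $p$, and hence within $cr$ of $q$.

Now count the far points met by one probe. If $d\ge 8c^2\ln(k/g)$, apply Fact \ref{factcap} in each coordinate. A far point is met with probability at most $(g+g/k)^k\le e/n$, so the expected count is at most $e$.

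Otherwise $d=O(\log\log n)$. A point farther than $(c+1)r$ from $q$ is farther than $cr$ from every $x_i$, so such points contribute at most $ng^k\le1$ in expectation. The other points of the bucket are centers of disjoint balls of radius $(c-1)r/2$, all inside the ball of radius $(3c+1)r/2$ about $q$. By volume there are at most $\big(\frac{3c+1}{c-1}\big)^d=(\log n)^{O(1)}$ of them. Summing over the $s$ probes completes the proof.
\end{proof}

\end{document}
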